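\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\e}{\epsilon}
\newcommand{\dl}{\delta}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\jsZ}{\mathcal{Z}}
\newcommand{\tens}{\otimes}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\her}{\mathrm{her}}

\begin{document}

\title[Small matrix cones and $\jsZ$-stability]{Nuclear dimension, small matrix cones, and a short proof of $\jsZ$-stability for simple $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Winter and Tikuisis that a simple separable nonelementary $C^*$-algebra, unital or not, absorbs the Jiang-Su algebra if it has finite nuclear dimension or is approximately subhomogeneous with slow dimension growth.
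The proof covers the general form of the theorem, stated in terms of $m$-comparison and $m$-almost divisibility, and needs only nuclearity where that form assumes locally finite nuclear dimension.
Its main step builds an approximately central matrix cone by laying down small, nearly disjoint pieces of finite dimensional models, one after another.
\end{abstract}

\maketitle

\section{Introduction}

The classification of simple separable nuclear $C^*$-algebras depends on regularity hypotheses.
Toms and Winter conjectured that, for nonelementary algebras of this kind, three such hypotheses coincide:
\begin{enumerate}
\item finite nuclear dimension;
\item $\jsZ$-stability, that is, tensorial absorption of the Jiang-Su algebra $\jsZ$;
\item almost unperforation of the Cuntz semigroup.
\end{enumerate}
The last steps of the conjecture were supplied recently in \cite{EHSSTW,Thiel} and in \cite{OAI:Cu}.
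The implication (i) $\Rightarrow$ (ii) is due to Winter \cite{Winter} for unital algebras and to Tikuisis \cite{Tik} in general.
The main theorem of the latter paper, \cite[Theorem 8.5]{Tik}, says more: a separable, algebraically simple algebra of locally finite nuclear dimension is $\jsZ$-stable once it has $m$-comparison and $m$-almost divisibility, or tracial variants of these.

This article gives a short proof of that theorem in all of its cases (Theorem \ref{MainThm}).
The task is to find order zero maps from $M_k$ which are approximately central and large in every trace, and then to absorb their defect.
What we contribute is the following construction for the first part.

Fix a finite subset of the algebra.
There is a list of $N$ finite dimensional models for this set, each commuting with a copy of $M_k$, such that at every trace the models are accurate on average.
From each model in turn we take a piece of trace at most $t/N$, located where the model is accurate and the earlier pieces are thin.
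The earlier pieces have total trace at most $t$, so for small $t$ it costs little to avoid them.
Divisibility ensures that all the pieces together have size comparable to $t$.
Each error is bounded by a small multiple of the trace of the piece which causes it, so the triangle inequality gives bounds that do not involve $N$.
The outcome is an approximately central matrix cone whose trace is bounded below independently of the finite set, and such a cone is easily enlarged.

Let us compare this with the existing proofs.
Those of \cite{Winter,Tik} work colour by colour, both for central divisibility and for central comparison, and remove the dependence on the dimension by bootstrapping over subalgebras of the sequence algebra.
The faster route described in \cite{EHSSTW} first deduces pureness by dimension reduction in the Cuntz semigroup \cite{APRT}.
It continues through real rank zero, comparison of projections and local quantisation for tracial completions and their ultrapowers, and ends with the theorem of Matui and Sato \cite{MS}.
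Real rank zero is also the gateway to uniform property $\Gamma$ in \cite{OAI:Gamma}, and in Fu's proof \cite{Fu} that $m$-almost divisibility gives uniform McDuffness when the tracial state space is compact.
The work closest to ours is \cite{OAI:Cu}.
As outlined in its introduction, it too obtains tracially large cones from convex combinations of order zero approximations, with errors independent of the number of summands.
It starts from the case $m=0$ of comparison and divisibility, and it allows nonsimple algebras.
The preprints \cite{OAI:dim,OAI:char} go further in other directions, removing simplicity from (i) $\Rightarrow$ (ii) and characterizing unital $\jsZ$-stable algebras by the absence of characters on the central sequence algebra.
In view of these works, it is the proof that we claim here, and not the weakening of locally finite nuclear dimension to nuclearity.

The proof below involves no reduction to pureness, no real rank zero, no property $\Gamma$ or complemented partitions of unity, and no compactness of the tracial state space.
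None of the results of the works just discussed is assumed.
We do appeal once to Connes' theorem, which \cite{Winter,Tik} do not need.

Several ingredients are borrowed, and we reprove them in the form required.
The use of algebraic simplicity to handle nonunital algebras is from \cite{Tik}.
The list of models is obtained by the method of Hirshberg, Kirchberg and White \cite{HKW}.
Lemmas \ref{Join} and \ref{CentralLift} come from Kirchberg and R\o rdam \cite{KR}, and the enlargement step is a form of the geometric series argument of \cite{Winter}.
Proposition \ref{SI} is Matui and Sato's property (SI), with their proof; see \cite{Nawata,Szabo} for earlier nonunital versions.
The idea of accumulating small, nearly disjoint, nearly invariant pieces goes back to the quasi-tilings of Ornstein and Weiss \cite{OW} and to Popa's proof of Connes' theorem \cite{Popa}.

Section \ref{TraceSec} reduces the comparison and divisibility hypotheses to two conditions, (C) and (D).
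Sections \ref{OrderZeroSec} and \ref{SeqSec} collect what is needed about order zero maps and sequence algebras, and Section \ref{DimSec} derives (D) from finite nuclear dimension.
The construction described above occupies Section \ref{ConeSec}.
The main theorem is proved in Section \ref{MainSec} and applied to slow dimension growth in Section \ref{ASHSec}.

\subsection{Notation}
We write $\her(b)=\overline{bAb}$, and $g_\alpha(t)=\min\{t/\alpha,1\}$ for $\alpha>0$ and $t\geq 0$.
Order zero maps are always completely positive and contractive (c.p.c.).
Unless otherwise stated, a \emph{trace} is a bounded positive tracial functional, and $T^1(A)$ is the set of tracial states.
A trace $\tau$ is extended normally to $A^{**}$ and, without normalization, to $(A\tens\K)_+$.
We put $d_\tau(b)=\lim_n\tau(b^{1/n})$, $\|x\|_1=\tau(|x|)$ and $\|x\|_2=\tau(x^*x)^{1/2}$; the trace meant will be clear from the context.
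Recall that $\|x^*\|_1=\|x\|_1$ and $\|xyz\|_1\leq\|x\|\|y\|_1\|z\|$.
For $p\geq0$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
\|px\|_1\leq\tau(p)^{1/2}\,\tau(pxx^*)^{1/2}.
\end{equation}
The Cuntz semigroups formed from $M_\infty(A)$ and from $A\tens\K$ are $W(A)\subseteq\Cu(A)$.
We use R\o rdam's lemma \cite[Proposition 2.4]{Rordam}: if $a\precsim b$ and $\e>0$, then $(a-\e)_+\precsim(b-\dl)_+$ for some $\dl>0$, and $(a-\e)_+=v^*v$ for some $v$ with $vv^*\in\her(b)$.

\section{Algebraic simplicity, comparison, and divisibility}\label{TraceSec}

The first two lemmas are observations from \cite[Section 2]{Tik}, given here with direct proofs.

\begin{lemma}\label{AlgSimple}
Every nonzero simple $C^*$-algebra $A$ has a nonzero hereditary subalgebra which is algebraically simple.
\end{lemma}

\begin{proof}
Take $a\in A_+$ of norm one and put $B=\her((a-\frac12)_+)$, so that $u=g_{1/2}(a)$ acts as a unit on $B$.
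Let $x,c\in B_+$ with $x\neq0$.
Choose a finite sum $w=\sum_iy_ix^3z_i$ with $\|u-w\|<1$, and let $v=(1-u+w)^{-1}$.
Then $c^{1/2}=c^{1/2}wv$, so $c=\sum_i(c^{1/2}y_ix)\,x\,(xz_ivc^{1/2})$ lies in the algebraic ideal of $B$ generated by $x$.
\end{proof}

\begin{lemma}\label{TraceBound}
If $A$ is algebraically simple and $0\neq a\in A_+$, then there is $R$ such that $\|\tau\|\leq R\tau(a)$ for all traces $\tau$.
\end{lemma}

\begin{proof}
Otherwise there are $\tau_n\in T^1(A)$ with $\tau_n(a)\leq4^{-n}$, and positive contractions $c_n$ with $\tau_n(c_n)\geq\frac12$.
Write $\sum_n2^{-n}c_n$ as a finite sum $\sum_ix_iay_i$.
Applying $\tau_n$ gives $2^{-n-1}\leq4^{-n}\sum_i\|x_i\|\|y_i\|$, which fails for large $n$.
\end{proof}

Whenever $A$ is algebraically simple and $T^1(A)\neq\emptyset$, we fix a nonzero positive contraction $e\in A$ and an integer $R$ as in the lemma for $a=e$, and we set
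\[ T=\{\tau:\tau\text{ is a trace on }A\text{ and }\tau(e)=1\}. \]
This set is convex and weak$^*$-compact, its members have norm at most $R$, and every trace is a multiple of one of them.

Here are the hypotheses that occur in the main theorem.

\begin{defn}[\cite{Winter,Tik}]
Let $A$ be algebraically simple and exact, and let $S$ be $W(A)$ or $\Cu(A)$.
\begin{enumerate}
\item $S$ has \textbf{$m$-comparison} if $x\leq y_0+\dots+y_m$ whenever, for some $k$, we have $(k+1)x\leq ky_i$ for all $i$.
\item $A$ has \textbf{strong tracial $m$-comparison} if $a\precsim b$ whenever $a,b\in M_\infty(A)_+$ are nonzero contractions with $(m+1)d_\tau(a)<\tau(b)$ for all $\tau\in T^1(A)$.
\item $S$ is \textbf{$m$-almost divisible} if for all $x\neq0$ and $k\in\N$ there is $y\neq0$ with $ky\leq x\leq(k+1)(m+1)y$.
\item $A$ is \textbf{tracially $m$-almost divisible} if for every nonzero contraction $b\in M_\infty(A)_+$, $k\in\N$ and $\e>0$ there is a nonzero order zero map $\psi:M_k\to\her(b)$ with $\tau(\psi(1))\geq\tau(b)/(m+1)-\e$ for all $\tau\in T^1(A)$.
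\end{enumerate}
\end{defn}

Conditions (iii) and (iv) fail at a minimal projection, so each forces $A$ to be nonelementary.
Beyond this, we shall use only the following two consequences of the definition.

\begin{itemize}
\item[(C)] There is $m$ with the following property. If $a,b_0,\dots,b_m\in A_+$ are contractions, the $b_i$ are nonzero and pairwise orthogonal, and $(m+1)d_\tau(a)<\tau(b_i)$ for all $i$ and all nonzero traces $\tau$, then $a\precsim b_0+\dots+b_m$.
\item[(D)] There is $\gamma>0$ with the following property. For every contraction $b\in A_+$, $K\in\N$ and $\e>0$ there is a positive contraction $p\in\her(b)$ such that, for all traces $\tau$,
\[ K\tau(p)\leq d_\tau(b)\quad\text{and}\quad K\tau(p^2)\geq\gamma\tau(b)-\e\|\tau\|. \]
\end{itemize}

\begin{prop}\label{CD}
Let $A$ be algebraically simple and exact.
Each of \textup{(i)} and \textup{(ii)} implies \textup{(C)}, and each of \textup{(iii)} and \textup{(iv)} implies \textup{(D)}.
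\end{prop}

\begin{proof}
That (ii) implies (C) is immediate.
For (i), it suffices to show that $x=[(a-\e)_+]$ and $y=[b_i]$ satisfy $(k+1)x\leq ky$ for all large $k$.
By simplicity $x$ is below a multiple of $y$.
So by \cite[Proposition 2.1]{OPR} we need only check that $f(x)<1$ for every additive order preserving $f:\Cu(A)\to[0,\infty]$ with $f(y)=1$.
As $A$ is exact, the regularization $[c]\mapsto\sup_{\dl>0}f([(c-\dl)_+])$ equals $d_\tau$ for a lower semicontinuous extended trace $\tau$ (\cite{Haagerup} and \cite[Proposition 4.2 and Remark 4.3]{ERS}).
This trace is finite on $b_i$, hence on all of $A$, and so it is bounded.
Now $f(x)\leq d_\tau(a)$, and either $\tau=0$ or $d_\tau(a)<d_\tau(b_i)\leq1$.

Under (iv), take $\psi:M_K\to\her(b)$ as in the definition and put $p=\psi(e_{11})^{1/2}$.
Then $K\tau(p)=\tau(\psi(1)^{1/2})\leq d_\tau(b)$ and $K\tau(p^2)=\tau(\psi(1))$.

Under (iii), take $c$ with $K[c]\leq[b]\leq(K+1)(m+1)[c]$.
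R\o rdam's lemma gives $\dl>0$ with $[(b-\e)_+]\leq2K(m+1)[(c-2\dl)_+]$, and $v$ with $v^*v=(c-\dl)_+$ and $vv^*\in\her(b)$.
Then $p=g_\dl(vv^*)$ satisfies $\tau(p)\leq d_\tau(c)\leq d_\tau(b)/K$ and
\[ \tau(p^2)\geq d_\tau((c-2\dl)_+)\geq\frac{\tau(b)-\e\|\tau\|}{2K(m+1)}.\qedhere \]
\end{proof}

\section{Order zero maps}\label{OrderZeroSec}

Order zero maps on a $C^*$-algebra $F$ correspond to $*$-homomorphisms on the cone $C_0((0,1],F)$ \cite{WZ:oz}.
Suppose that $F$ is finite dimensional.
Then an order zero map $\phi:F\to A$ has the form $\phi=h\pi$, where $h=\phi(1)$ and $\pi:F\to A^{**}$ is a $*$-homomorphism commuting with $h$.
Moreover, $\pi(1)$ is the support of $h$ and $\pi(F)$ multiplies $\her(h)$ into itself.
For a positive contraction $g\in C_0((0,1])$, the map $g(\phi)=g(h)\pi$ has order zero, and $\tau\circ\phi$ is a trace whenever $\tau$ is.
The cone over $F$ is projective \cite[Chapter 10]{Loring}; that is, \emph{order zero maps on $F$ lift along surjective $*$-homomorphisms}.

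Projectivity gives a canonical way to correct a c.p.c.\ map on $M_k$.
Let $U$ be the universal $C^*$-algebra generated by contractions $X_{rs}$, $1\leq r,s\leq k$.
A c.p.c.\ map $\Theta:M_k\to A$ induces a $*$-homomorphism $U\to A$ with $X_{rs}\mapsto\Theta(e_{rs})$, which we write as $W\mapsto W(\Theta)$.
For the canonical order zero map $M_k\to C_0((0,1],M_k)$ this $*$-homomorphism is onto, so that map lifts to an order zero map $\rho:M_k\to U$.
Fix $\rho$ and define
\begin{equation}\label{Flat}
\Theta^\flat(y)=\rho(y)(\Theta),\qquad y\in M_k.
\end{equation}
Then $\Theta^\flat$ has order zero and takes values in $C^*(\Theta(M_k))$, and $\Theta\mapsto\Theta^\flat$ is compatible with $*$-homomorphisms.
If $\Theta$ already has order zero, then $U\to A$ factors through the cone, so $\Theta^\flat=\Theta$.

\begin{lemma}[cf.\ {\cite[Lemma 7.6]{KR}}]\label{Join}
Given order zero maps $\theta,\theta':M_k\to A$ with commuting ranges, there is an order zero map $\psi:M_k\to A$ with
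\[ 1-\psi(1)=(1-\theta(1))(1-\theta'(1)). \]
Each $\psi(y)$ is a limit of polynomials in the values of $\theta$ and $\theta'$, uniformly over all such pairs.
\end{lemma}

\begin{proof}
It suffices to treat the universal pair.
It generates the algebra of those $f\in C([0,1]^2,M_k\tens M_k)$ with $f(s,0)\in M_k\tens1$, $f(0,t)\in1\tens M_k$ and $f(0,0)=0$, and is given by $\theta(y)=s\,y\tens1$ and $\theta'(y)=t\,1\tens y$.
Let $(u_r)_{r\in[0,1]}$ be a path of unitaries in $M_k\tens M_k$ from $1$ to the flip, and put
\[ \psi(y)(s,t)=(s+t-st)\,u_{t/(s+t)}(y\tens1)u_{t/(s+t)}^*, \]
with value $0$ at the origin.
\end{proof}

\section{Asymptotic sequences and a test for $\jsZ$-stability}\label{SeqSec}

Let $A$ be separable, and regard it as the constant sequences in $A_\infty=\ell^\infty(A)/c_0(A)$.
We use the usual \emph{diagonal argument}: if each finite subset of a countable family of conditions $\limsup_nf_n(y_n)\leq0$ can be met to any tolerance, within a fixed bounded set, then all of them can be met exactly.
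(Switch from each approximate solution to the next one sufficiently late.)
The $y_n$ may be required to be positive contractions, or order zero maps on $M_k$, since these lift from $A_\infty$.

The following test combines two standard results.
By \cite[Proposition 5.1]{RW}, its relations give a unital $*$-homomorphism from the dimension drop algebra $\jsZ_{k,k+1}$ to the quotient of $A_\infty\cap A'$ by the annihilator of $A$.
By \cite[Proposition 5.1]{Nawata}, the existence of these for all $k$ implies $\jsZ$-stability.

\begin{prop}\label{ZTest}
A separable $C^*$-algebra $A$ is $\jsZ$-stable if for every $k\geq2$ there are an order zero map $\theta:M_k\to A_\infty\cap A'$ and $s\in A_\infty\cap A'$ such that
\[ \theta(e_{11})s=s\quad\text{and}\quad s^*sx=(1-\theta(1))x\quad\text{for all }x\in A. \]
\end{prop}

Now suppose also that $A$ is algebraically simple and $T^1(A)\neq\emptyset$.
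Let $T_\infty$ be the set of traces $(y_n)\mapsto\lim_{n\to\omega}\tau_n(y_n)$ on $A_\infty$, where $\tau_n\in T$ and $\omega$ is a free ultrafilter.
For a bounded self-adjoint sequence $y=(y_n)$ we have
\[ \max_{\tau\in T_\infty}\tau(y)=\limsup_n\max_{\tau\in T}\tau(y_n), \]
so bounds over $T_\infty$ may be used in the diagonal argument.
Let $J$ be the ideal of those $y\in A_\infty$ with $\tau(y^*y)=0$ for all $\tau\in T_\infty$.

For $\tau\in T_\infty$, the functional $\tau(e\,\cdot\,)$ is a trace on $A_\infty\cap A'$.
Likewise, if $c$ is a positive element of the unitization of $A_\infty\cap A'$, then $\tau(\,\cdot\,c)$ is a trace on $A$, and so there is $\sigma\in T$ with
\begin{equation}\label{Factor}
\tau(xc)=\sigma(x)\,\tau(ec)\quad\text{for all }x\in A.
\end{equation}

\begin{lemma}[cf.\ {\cite[Section 4]{KR}}]\label{CentralLift}
An order zero map $\theta:M_k\to A_\infty$ whose range commutes with $A$ modulo $J$ agrees modulo $J$ with an order zero map into $A_\infty\cap A'$.
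\end{lemma}

\begin{proof}
Let $D=C^*(A\cup\theta(M_k))$.
The diagonal argument, applied to an approximate unit of $D\cap J$ which is quasicentral in $D$, gives a positive contraction $u\in J\cap D'$ acting as a unit on $D\cap J$.
The map $(1-u)\theta$ is as required.
\end{proof}

\section{Divisibility from finite nuclear dimension}\label{DimSec}

We use two facts from \cite[Propositions 2.5 and 3.2]{WZ:dim}.
Nuclear dimension does not increase on passing to hereditary subalgebras.
If $B$ has nuclear dimension at most $m$, then there are finite dimensional algebras $F_\lambda$ and maps $\psi_\lambda:B\to F_\lambda$ and $\phi_\lambda:F_\lambda\to B$ such that:
$\phi_\lambda\psi_\lambda\to\mathrm{id}_B$ pointwise;
$F_\lambda$ is a direct sum of $m+1$ ideals on each of which $\phi_\lambda$ has order zero;
and the $\psi_\lambda$ are c.p.c.\ and induce an order zero map $B\to\prod F_\lambda/\bigoplus F_\lambda$.

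\begin{prop}\label{DimD}
A simple nonelementary $C^*$-algebra of nuclear dimension at most $m$ satisfies \textup{(D)}, with $\gamma=\frac12(m+1)^{-2}$.
\end{prop}

\begin{proof}
Given $b\neq0$, $K$ and $\e$, take approximations as above for $B=\her(b)$.
This algebra has no nonzero finite dimensional representations, so neither does its cone, and every order zero map from $B$ to a subhomogeneous algebra vanishes.
Hence the components of $\psi_\lambda(b)$ in the matrix blocks of size less than $K$ tend to zero.
Discarding those blocks, we obtain order zero maps $\phi_i:F_i\to B$, $i=0,\dots,m$, such that all blocks of each $F_i$ have size at least $K$ and $\sum_i\phi_i(1)\geq b-\e$.

Let $P_i\in F_i$ be a projection of rank $\lfloor n/K\rfloor$ in each block $M_n$, and put $p_i=\phi_i(P_i)^{1/2}$.
Since $n/2\leq K\lfloor n/K\rfloor\leq n$, we have
\[ K\tau(p_i)\leq\tau(\phi_i(1)^{1/2})\leq d_\tau(b)\quad\text{and}\quad2K\tau(p_i^2)\geq\tau(\phi_i(1)). \]
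As $\tau(p_ip_j)\geq0$, the average $p=(m+1)^{-1}\sum_ip_i$ is as required.
\end{proof}

\section{Central matrix cones of full trace}\label{ConeSec}

Throughout this section, $A$ is separable, algebraically simple, nuclear and nonelementary, it has a tracial state, and it satisfies (D) with constant $\gamma$.
We fix $k\geq2$.
Three lemmas prepare the construction: the first supplies the models, the second cuts a piece from one model, and the third assembles the pieces.

\begin{lemma}\label{Models}
Let $\F\subset A$ be a finite set of self-adjoint elements and let $\e>0$.
There are finite dimensional algebras $F_1,\dots,F_N$, order zero maps $\phi_j=h_j\pi_j:F_j\tens M_k\to A$, and self-adjoint elements $x_j\in\pi_j(F_j\tens1)$ for $x\in\F$, such that
\[ q_j=e-\frac1{2R}-\e^{-2}\sum_{x\in\F}(x-x_j)^2\in A^{**} \]
satisfies $h_jq_jh_j\in A$ and
\[ \frac1N\sum_{j=1}^N\tau(h_j^2q_jh_j^2)>\frac25\quad\text{for all }\tau\in T. \]
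\end{lemma}

\begin{proof}
For any such data $x_jh_j\in A$, so $h_jq_jh_j\in A$ and $\tau\mapsto\tau(h_j^2q_jh_j^2)$ is continuous and affine on $T$.
It is enough to find, for each $\tau\in T$ separately, one function of this form which exceeds $\frac25$ at $\tau$.
Indeed, compactness and the Hahn-Banach theorem then give a convex combination exceeding $\frac25$ on all of $T$; make its coefficients rational and repeat terms.

Fix $\tau$, and let $M$ be the von Neumann algebra generated by $A$ in the GNS representation of $\tau$.
It is finite and injective, with separable predual.
It has no type I summand, since $A$ has no nonzero finite dimensional representations.
By Connes' theorem (\cite{Connes}, \cite[Theorem XVI.1.5]{Takesaki}), $M$ is the tensor product of its centre with the hyperfinite II$_1$ factor.
So there are a finite dimensional unital subalgebra $F\tens M_k\subset M$ and self-adjoint elements $x'\in F\tens1$ with $\e^{-2}\sum_{x\in\F}\|x-x'\|_2^2<\frac1{10}$.

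By Kaplansky's density theorem, the $C^*$-algebra of bounded sequences in $A$ which $\|\cdot\|_2$-converge in $M$ maps onto $M$.
Lifting the inclusion of $F\tens M_k$ gives a sequence of order zero maps $\phi=h\pi$ into $A$ which converges to the inclusion.
Along this sequence $h\to1$ and
\[ (x-\pi(x'))h^2=xh^2-\phi(x')h\to x-x' \]
in $\|\cdot\|_2$.
If $q$ is formed from the elements $\pi(x')$, it follows that
\[ \tau(h^2qh^2)\to1-\frac{\|\tau\|}{2R}-\e^{-2}\sum_{x\in\F}\|x-x'\|_2^2>\frac25.\qedhere \]
\end{proof}

The next lemma is the only place where (D) is used.
It finds a small piece, commuting with a given model, on which a given self-adjoint element is nonnegative in every trace.

\begin{lemma}\label{Piece}
Let $\phi=h\pi:F\to A$ be an order zero map with $F$ finite dimensional, and let $K\in\N$.
Let $q\in A^{**}$ be self-adjoint, with $q\leq1$ and $hqh\in A$.
Then there is a positive contraction $p\in\her(h)$, commuting with $\pi(F)$, such that for all $\tau\in T$,
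\[ \tau(pq)\geq0,\quad\tau(p^2q)\geq0,\quad K\tau(p)\leq R,\quad K\tau(p^2)\geq\gamma\big(\tau(h^2qh^2)-\tfrac1{10}\big). \]
\end{lemma}

\begin{proof}
Let $C=\her(h)\cap\pi(F)'$, which contains $h$.
Averaging $hqh\in\her(h)$ over the unitary group of $\pi(F)$ gives a self-adjoint $z\in C$ with $z\leq1$ and $\tau(cz)=\tau(c\,hqh)$ for all $c\in C$ and $\tau\in T$.
Put $v=hz_+^{1/2}$ and $b=vv^*$, a positive contraction in $C$.
Then
\[ \tau(b)=\tau(h^2z_+)\geq\tau(h^2z)=\tau(h^2qh^2). \]
For $c\in C_+$ we have
\[ \tau(vcv^*q)=\tau(z_+^{1/2}cz_+^{1/2}\,hqh)=\tau(z_+^{1/2}cz_+^{1/2}z)=\tau(z_+cz_+)\geq0. \]
By continuity, $\tau(aq)\geq0$ for every positive $a\in\overline{bCb}$.
So the first two inequalities hold for every positive $p\in\overline{bCb}$.

Write $F=\bigoplus_lM_{n_l}$, with matrix units $e^l_{rs}$.
The map
\[ (c_l)_l\mapsto\sum_{l,r}\pi(e^l_{r1})\,c_l\,\pi(e^l_{1r}) \]
identifies $\bigoplus_l\her(\phi(e^l_{11}))$ with $C$, and the image of $(c_l)_l$ has trace $\sum_ln_l\tau(c_l)$.
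Apply (D) to each component of $b$, with tolerance $\gamma/(10R\sum_ln_l)$.
This yields a positive contraction $p\in\overline{bCb}$ with $K\tau(p)\leq d_\tau(b)\leq R$ and $K\tau(p^2)\geq\gamma(\tau(b)-\frac1{10})$.
\end{proof}

Given order zero maps $\theta_1,\dots,\theta_N:M_k\to A$, with $p_j=\theta_j(1)$, we lay each on top of its predecessors by setting
\begin{equation}\label{Stack}
\Theta_0=0,\qquad\Theta_j(y)=\theta_j(y)+(1-p_j)\Theta_{j-1}(y)(1-p_j).
\end{equation}
These maps are c.p.c., because $p_j+(1-p_j)^2\leq1$, and they satisfy $\tau(\Theta_j(1))\leq\sum_{i\leq j}\tau(p_i)$.
If the pieces overlap only slightly, then much of their mass survives the correction \eqref{Flat}.

\begin{lemma}\label{Assemble}
For every $\dl>0$ there is $\eta>0$, depending only on $\dl$ and $k$, with the following property.
If $\tau$ is a trace and the maps \eqref{Stack} satisfy $\tau(p_j\Theta_{j-1}(1))\leq\eta^2\tau(p_j)$ for all $j$, then
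\[ \Big\|\Theta_N(1)\Theta_N^\flat(1)-\sum_{j=1}^Np_j^2\Big\|_1\leq\dl\sum_{j=1}^N\tau(p_j). \]
\end{lemma}

\begin{proof}
Choose a $*$-polynomial $P$ in the $X_{rs}$ with $\|P-\rho(1)\|\leq\dl/3$, and put $W=(\sum_rX_{rr})P$.
Every c.p.c.\ map $\Theta:M_k\to A$ then satisfies
\begin{equation}\label{PolyApprox}
\|W(\Theta)-\Theta(1)\Theta^\flat(1)\|_1\leq\tfrac\dl3\,\tau(\Theta(1)).
\end{equation}

Let $y,y'\in M_k$ be contractions.
Since $\Theta_{j-1}(y)\Theta_{j-1}(y)^*\leq\Theta_{j-1}(1)$, the hypothesis and \eqref{CS} show that $p_j\Theta_{j-1}(y)$ has $1$-norm at most $\eta\tau(p_j)$.
Taking adjoints, so does $\Theta_{j-1}(y)p_j$.
The same bound follows for $\theta_j(y')\Theta_{j-1}(y)$ and $\Theta_{j-1}(y)\theta_j(y')$, since $\theta_j(y')$ is the product of $p_j$ with a contraction commuting with $p_j$.
Moreover,
\[ \Theta_j(y)=\Theta_{j-1}(y)+\theta_j(y)+E(y),\quad\text{where }\|E(y)\|\leq2\text{ and }\|E(y)\|_1\leq2\eta\tau(p_j). \]
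Substitute this sum into a monomial of $W$ and expand.
Apart from the term involving only $\Theta_{j-1}$ and the term involving only $\theta_j$, every term contains a value of $E$, or a value of $\theta_j$ next to a value of $\Theta_{j-1}$.
Hence there is a constant $C_W>0$, depending only on $W$, with
\[ \|W(\Theta_j)-W(\Theta_{j-1})-W(\theta_j)\|_1\leq C_W\,\eta\,\tau(p_j). \]
Take $\eta=\dl/(3C_W)$ and sum over $j$.
To finish, apply \eqref{PolyApprox} to $\Theta_N$ and to each $\theta_j$, noting that $\theta_j(1)\theta_j^\flat(1)=p_j^2$.
\end{proof}

\begin{prop}\label{PositiveCone}
There is an order zero map $\theta:M_k\to A_\infty\cap A'$ such that $\inf_{\tau\in T_\infty}\tau(e\theta(1))>0$.
\end{prop}

\begin{proof}
Put $\dl=\gamma/(20R^2)$ and take $\eta$ from Lemma \ref{Assemble}.
Fix $t\leq\eta^2/10$ with $1/t\in\N$.
These constants are chosen before the finite set and the tolerance.

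Given a finite set $\F\subset A$ of self-adjoint elements and $\e>0$, take the data of Lemma \ref{Models} and put $K=NR/t$.
For $j=1,\dots,N$ in turn, let $p_j$ be given by Lemma \ref{Piece}, applied to $\phi_j$ and
\[ q=q_j-\eta^{-2}\Theta_{j-1}(1). \]
Let $\theta_j(y)=p_j\pi_j(1\tens y)$, an order zero map $M_k\to A$ with $\theta_j(1)=p_j$, and define $\Theta_j$ by \eqref{Stack}.

Fix $\tau\in T$.
We have $\tau(p_j)\leq t/N$, so $\tau(\Theta_j(1))\leq t$ for all $j$.
Since $e\leq1$, the inequalities $\tau(p_jq)\geq0$ and $\tau(p_j^2q)\geq0$ give, for $x\in\F$,
\begin{gather}
\label{Accurate}\tau(p_j(x-x_j)^2)\leq\e^2\tau(p_j),\\
\label{Thin}\tau(p_j\Theta_{j-1}(1))\leq\eta^2\tau(p_j),\\
\label{Weight}\tau(ep_j^2)\geq\tau(p_j^2)/(2R).
\end{gather}

\textbf{$\Theta_N$ is nearly central.}
Let $x\in\F$ and let $y\in M_k$ be a contraction.
By \eqref{Accurate} and \eqref{CS}, $\|p_j(x-x_j)\|_1\leq\e\tau(p_j)$.
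As $\theta_j(y)$ commutes with $x_j$, we get $\|[\theta_j(y),x]\|_1\leq2\e\tau(p_j)$, and in particular $\|[p_j,x]\|_1\leq2\e\tau(p_j)$.
So \eqref{Stack} gives $\|[\Theta_j(y),x]\|_1\leq\|[\Theta_{j-1}(y),x]\|_1+6\e\tau(p_j)$, whence
\begin{equation}\label{Central}
\|[\Theta_N(y),x]\|_1\leq6\e t.
\end{equation}

\textbf{$\Theta_N^\flat$ is not small.}
Replacing $q_j$ by $q$ lowers $\tau(h_j^2q_jh_j^2)$ by at most $\eta^{-2}t\leq\frac1{10}$.
Therefore \eqref{Weight} and Lemmas \ref{Models} and \ref{Piece} give
\[ \sum_{j=1}^N\tau(ep_j^2)\geq\frac1{2R}\cdot\frac{\gamma N}K\Big(\frac25-\frac1{10}-\frac1{10}\Big)=2\dl t. \]
By \eqref{Thin}, Lemma \ref{Assemble} applies.
Together with the Cauchy-Schwarz inequality, it yields
\[ \dl t\leq|\tau(e\,\Theta_N(1)\Theta_N^\flat(1))|\leq\|\Theta_N(1)\|_2\,\|\Theta_N^\flat(1)e\|_2\leq t^{1/2}\,\tau(e\Theta_N^\flat(1))^{1/2}. \]
Thus
\begin{equation}\label{Large}
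\tau(e\Theta_N^\flat(1))\geq\dl^2t.
\end{equation}

Now let $\e\to0$, and let $\F$ increase to a dense subset of the self-adjoint part of $A$.
The resulting maps $\Theta_N$ define a c.p.c.\ map $\Theta:M_k\to A_\infty$, whose range commutes with $A$ modulo $J$ by \eqref{Central}.
The range of $\Theta^\flat$ lies in $C^*(\Theta(M_k))$, so it too commutes with $A$ modulo $J$.
Since $\Theta^\flat$ can be computed coordinatewise, \eqref{Large} gives $\tau(e\Theta^\flat(1))\geq\dl^2t$ for all $\tau\in T_\infty$.
Apply Lemma \ref{CentralLift} to $\Theta^\flat$.
\end{proof}

\begin{thm}\label{FullCone}
There is an order zero map $\theta:M_k\to A_\infty\cap A'$ such that $\tau(e(1-\theta(1)))=0$ for all $\tau\in T_\infty$.
\end{thm}

\begin{proof}
By the diagonal argument, some order zero map $\theta:M_k\to A_\infty\cap A'$ minimizes
\[ \beta=\max_{\tau\in T_\infty}\tau(e(1-\theta(1))). \]
Proposition \ref{PositiveCone} says that $\beta<1$, so it suffices to show that $\beta\leq\beta^2$.

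Lift $\theta$ to order zero maps $\theta_n:M_k\to A$, and put $\beta_n=\max_{\sigma\in T}\sigma(e(1-\theta_n(1)))$, so that $\limsup_n\beta_n=\beta$.
Each $\theta_n$, viewed as a map into $A\subset A_\infty$, commutes with $\theta$.
Let $\psi_n:M_k\to A_\infty$ be obtained from this pair by Lemma \ref{Join}.
By \eqref{Factor} with $c=1-\theta(1)$,
\[ \tau(e(1-\psi_n(1)))=\tau\big(e(1-\theta_n(1))\,c\big)\leq\beta_n\beta\quad\text{for all }\tau\in T_\infty. \]
The last clause of Lemma \ref{Join} shows that $\|[\psi_n(y),x]\|\to0$ for $x\in A$ and $y\in M_k$.
The diagonal argument and the minimality of $\beta$ now give $\beta\leq\beta^2$.
\end{proof}

\section{Absorbing the defect and proof of the main theorem}\label{MainSec}

It remains to move the defect of the cone into one of its corners.
We follow Matui and Sato \cite{MS}.

\begin{prop}\label{SI}
Let $A$ be separable, algebraically simple, nuclear and nonelementary, with $T^1(A)\neq\emptyset$, and suppose that $A$ satisfies \textup{(C)}.
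Let $c,f,f'\in A_\infty\cap A'$ be positive contractions with $c\in J$, $f'f=f$ and $\inf_{\tau\in T_\infty}\tau(ef)>0$.
Then there is $s\in A_\infty\cap A'$ with $s^*s=c$ and $f's=s$.
\end{prop}

\begin{proof}
Let $A^\sim$ be the minimal unitization of $A$.
We seek $s\in A_\infty$ with $f's=s$ and $s^*xs=cx$ for all $x\in A^\sim$.
Expanding $(xs-sx)^*(xs-sx)$ shows that such an $s$ commutes with $A$.
By the diagonal argument, it is enough to achieve $f's=s$ and $\|s^*xs-cx\|\leq3\e$ for $x$ in a finite set $\F\ni1$ of contractions.

\textbf{Approximating the identity map.}
Choose unital c.p.\ maps $\psi:A^\sim\to M_N$ and $\phi:M_N\to A^\sim$ with $\|\phi\psi(x)-x\|<\e$ for $x\in\F$.
Represent $A$ irreducibly.
Since $A$ is simple and nonelementary, this represents $A^\sim$ faithfully and without nonzero compact operators.
In this situation Glimm's lemma \cite[Proposition 1.7.1]{BO} says that $\psi$ is a pointwise limit of compressions to $N$-dimensional subspaces.
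So we may assume that $\psi(x)=(\langle x\xi_j,\xi_i\rangle)_{i,j}$ for orthonormal vectors $\xi_1,\dots,\xi_N$.
Kadison's transitivity theorem gives $d_i\in A$ with $d_i\xi_1=\xi_i$.
The matrix $(\phi(e_{ij}))_{i,j}$ is positive, so $\phi(e_{ij})=\sum_{l=1}^Nw_{li}^*w_{lj}$ for some $w_{li}\in A^\sim$.
With $\lambda$ the pure state defined by $\xi_1$, we obtain
\begin{equation}\label{PureApprox}
\phi\psi(x)=\sum_{l,i,j}\lambda(d_i^*xd_j)\,w_{li}^*w_{lj}.
\end{equation}

Put $\nu=\e/(\sum_{l,i}\|w_{li}\|)^2$.
Pure states can be excised \cite[Proposition 2.2]{AAP}: there is $a\in A_+$ of norm one with $\|a(y-\lambda(y))a\|\leq\nu/4$ for all $y=d_i^*xd_j$, $x\in\F$.
The element $u=g_{1/2}(a)$ is $a$ times a function of $a$ of norm at most $2$.
So for the same $y$,
\begin{equation}\label{Excise}
\|u(y-\lambda(y))u\|\leq\nu.
\end{equation}

\textbf{Applying comparison.}
Let $m$ be as in (C).
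The algebra $\her((a-\frac12)_+)$ is infinite dimensional, so it contains pairwise orthogonal nonzero positive contractions $b_{l\mu}$, for $1\leq l\leq N$ and $0\leq\mu\leq m$.
By \eqref{Factor} and Lemma \ref{TraceBound}, there is $\alpha>0$ with $\tau(b_{l\mu}f)\geq3R\alpha$ for all $l$, $\mu$ and $\tau\in T_\infty$.
Lift $c$ and $f$ to sequences $(c_n)$ and $(f_n)$ of positive contractions.
For large $n$, the pairwise orthogonal elements
\[ y_{l\mu n}=(b_{l\mu}^{1/2}f_nb_{l\mu}^{1/2}-\alpha)_+ \]
have trace at least $R\alpha$ throughout $T$.
On the other hand, $d_\tau((c_n-\e/2)_+)\leq2\tau(c_n)/\e\to0$ uniformly on $T$.
So for large $n$, (C) and R\o rdam's lemma give $r_{ln}\in A$ with
\[ r_{ln}^*r_{ln}=(c_n-\e)_+\quad\text{and}\quad r_{ln}r_{ln}^*\in\her\Big(\sum_\mu y_{l\mu n}\Big). \]
The resulting contractions $r_l\in A_\infty$ satisfy $r_l^*r_{l'}=\dl_{ll'}(c-\e)_+$ and $ur_l=r_l$.
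They also satisfy $f'r_l=r_l$, because $\sum_\mu g_\alpha(b_{l\mu}f)$ fixes $r_l$ on the left and is in turn fixed by $f'$.

\textbf{Defining $s$.}
Put $s=\sum_{l,i}d_ir_lw_{li}$.
Then $f's=s$, since $f'$ commutes with each $d_i$.
For $x\in\F$, \eqref{Excise} shows that
\[ s^*xs=\sum_{l,l',i,j}w_{li}^*\,r_l^*u(d_i^*xd_j)ur_{l'}\,w_{l'j} \]
is within $\e$ of $\sum_{l,i,j}\lambda(d_i^*xd_j)\,w_{li}^*(c-\e)_+w_{lj}$.
By \eqref{PureApprox} the latter equals $(c-\e)_+\phi\psi(x)$, which is within $2\e$ of $cx$.
\end{proof}

Algebras of locally finite nuclear dimension are nuclear, so the following contains \cite[Theorem 8.5]{Tik}.
Nonelementarity is implicit in case (i) of that theorem; matrix algebras show that it is necessary.

\begin{thm}\label{MainThm}
A separable, algebraically simple $C^*$-algebra $A$ is $\jsZ$-stable in each of the following cases.
\begin{enumerate}
\item $A$ is nonelementary and has finite nuclear dimension.
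\item $A$ is nuclear and, for some $m$, has strong tracial $m$-comparison and is tracially $m$-almost divisible.
\item $A$ is nuclear and, for some $m$, $W(A)$ has $m$-comparison and $A$ is tracially $m$-almost divisible.
\item $A$ is nuclear and, for some $m$, $W(A)$ or $\Cu(A)$ has $m$-comparison and is $m$-almost divisible.
\end{enumerate}
\end{thm}

\begin{proof}
In every case $A$ is nuclear and nonelementary and satisfies (C) and (D).
For (ii)--(iv) this is Proposition \ref{CD}.
For (i), use also Proposition \ref{DimD} and Robert's theorem \cite{Robert} that nuclear dimension at most $m$ gives $m$-comparison in $\Cu(A)$.

Suppose first that $T^1(A)=\emptyset$.
For nonzero $b\in A_+$, the algebra $\her(b)$ contains arbitrarily many orthogonal nonzero positive elements, so (C) gives $a\precsim b$ for all $a\in A_+$.
Thus $A$ is purely infinite.
As in \cite{Tik}, Kirchberg's theorem \cite[Theorem 3.15]{KP} shows that $A$ absorbs $\mathcal O_\infty$, and hence $\jsZ$.

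Now suppose that $T^1(A)\neq\emptyset$.
Fix $k\geq2$, take $\theta$ from Theorem \ref{FullCone}, and put
\[ \theta'=g_{1/2}(\theta),\qquad f'=\theta'(e_{11}),\qquad f=(\theta(e_{11})-\tfrac12)_+,\qquad c_0=1-\theta'(1). \]
Then $f'f=f$.
For $\tau\in T_\infty$, the functional $\tau(e\,\cdot\,)$ is a trace on $A_\infty\cap A'$, so
\[ \tau(ef)=\tfrac1k\,\tau\big(e(\theta(1)-\tfrac12)_+\big)\geq\tfrac1{2k}. \]
Also $0\leq c_0\leq1-\theta(1)$, so $\tau(ec_0)=0$, and \eqref{Factor} gives $uc_0\in J$ for all $u\in A_+$.
Let $u$ run through an approximate unit of $A$.
The diagonal argument produces a positive contraction $c\in J$ with $cx=c_0x=xc$ for all $x\in A$.
Proposition \ref{SI} now provides $s\in A_\infty\cap A'$ with $\theta'(e_{11})s=s$ and $s^*sx=(1-\theta'(1))x$ for all $x\in A$.
By Proposition \ref{ZTest}, $A$ is $\jsZ$-stable.
\end{proof}

\begin{cor}\label{SimpleCor}
Let $A$ be simple, separable, nuclear and nonelementary.
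If $A$ has finite nuclear dimension, or if $\Cu(A)$ has $m$-comparison and is $m$-almost divisible for some $m$, then $A$ is $\jsZ$-stable.
\end{cor}

\begin{proof}
The subalgebra $B$ given by Lemma \ref{AlgSimple} is stably isomorphic to $A$ \cite{Brown} and inherits the hypotheses.
So $B$ is $\jsZ$-stable by Theorem \ref{MainThm}, and $\jsZ$-stability is invariant under stable isomorphism \cite[Corollary 3.2]{TW}.
\end{proof}

Finite nuclear dimension passes to ideals and quotients \cite{WZ:dim}, and $\jsZ$-stability passes to extensions \cite[Theorem 4.3]{TW}.
So the corollary also gives $\jsZ$-stability for a separable algebra with finite nuclear dimension, finitely many ideals and no elementary subquotients.

\section{Slow dimension growth}\label{ASHSec}

The second case of the main result of \cite{Tik} follows from the same two computations of the Cuntz semigroup that are used there.

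\begin{cor}
Let $A$ be a simple, separable, nonelementary, approximately subhomogeneous $C^*$-algebra with slow dimension growth in the sense of \cite[Definition 5.3]{Tik:reg}.
Then $A$ is $\jsZ$-stable.
\end{cor}

\begin{proof}
The algebra $A$ is nuclear.
The semigroup $\Cu(A)$ has $0$-comparison by \cite[Corollary 5.9]{Tik:reg} and is $0$-almost divisible by \cite[Corollary 7.2]{TT}.
Apply Corollary \ref{SimpleCor}.
\end{proof}

\end{document}
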